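\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Xb}{\overline X}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Random walks and domains of discontinuity in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott and Hull proved that, in a group with a partially WPD action on a hyperbolic space, a subgroup $H$ with quasi-convex orbits and a transverse element generates, together with a random subgroup $R$, a free product $H\ast R$ with quasi-convex orbits. We give a short proof of this theorem. L\'evy's zero--one law shows that a random walk converges to a point in the domain of discontinuity of $H$, and ping-pong does the rest. No drift, matching or small cancellation estimates are used. As a result, the walks may have unbounded steps and unrelated lengths.
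\end{abstract}

\section{Introduction}

This paper concerns the subgroup generated by a fixed subgroup $H$ and finitely many random elements in a group $G$ acting on a hyperbolic metric space $X$. If the orbits of $H$ are quasi-convex and not too large, a theorem of Abbott--Hull \cite{AH} says that this subgroup is a free product whose orbits are again quasi-convex. We give a short proof, guided by the classical picture of Kleinian groups: generators whose ends lie in the domain of discontinuity of $H$ play ping-pong with $H$.

The deterministic problem comes from Gromov \cite{Gro}, who stated that an infinite index quasi-convex subgroup of a non-elementary hyperbolic group is a free factor of a larger quasi-convex subgroup. Proofs, with due allowance for torsion, were given by Arzhantseva \cite{Arz} and Minasyan \cite{Min}, and Abbott--Dahmani \cite{AD} treated elliptic subgroups for acylindrical actions. On the probabilistic side, Taylor--Tiozzo \cite{TT} showed that random subgroups are free and quasi-isometrically embedded, and Maher--Sisto \cite{MS} studied their hyperbolic embeddings. The theorem of Abbott--Hull joins these two lines of work. Hull--Minasyan--Osin \cite{HMO} later verified its transversality hypothesis for convex cocompact subgroups of infinite index.

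We keep the terminology of \cite{AH}, which is recalled in Section \ref{sec:prelim}. For a probability distribution $\mu$ on $G$, let $\Gamma_\mu$ be the semigroup generated by its support. Given distributions $(\mu_i)$, a \emph{random subgroup} is said to have a property if, for each $k$, the subgroup generated by independent random walks of length $n$ driven by $\mu_1,\dots,\mu_k$ has it with probability tending to one as $n\to\infty$. The maximal finite normal subgroup of $G$ is denoted $E(G)$.

\begin{thm}[{\cite[Theorem 1.1]{AH}}]\label{thm:AH}
Suppose that the action of $G$ on the hyperbolic space $X$ is non-elementary and partially WPD, and that $\mu_1,\mu_2,\dots$ are permissible. Let $H\le G$ have quasi-convex orbits and meet $E(G)$ trivially, and assume that some loxodromic WPD element of $\bigcap_i\Gamma_{\mu_i}$ is transverse to $H$. Then, for a random subgroup $R$, the group $\langle H,R\rangle$ is isomorphic to $H\ast R$, has quasi-convex orbits, and is quasi-isometrically embedded in $X$ if $H$ is.
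\end{thm}

Our argument needs fewer hypotheses. Call $\mu$ \emph{adapted to $H$} if it has countable support, $\Gamma_\mu$ is a non-elementary group containing a loxodromic WPD element transverse to $H$, and every finite subgroup of $G$ normalized by $\Gamma_\mu$ meets $H$ trivially. The distributions in Theorem \ref{thm:AH} are adapted to $H$, so that theorem is a special case of the next one.

\begin{thm}\label{thm:main}
Let $G$ act on a hyperbolic space $X$, let $H\le G$ have quasi-convex orbits, and let $\mu_1,\dots,\mu_k$ be adapted to $H$. Let $w_1,\dots,w_k$ be independent random walks, where $w_i$ is driven by $\mu_i$ and has length $n_i$, and put $R=\langle w_1,\dots,w_k\rangle$. With probability tending to one as $\min_i n_i\to\infty$:
\begin{enumerate}[(1)]
\item the homomorphism $H\ast\F_k\to G$ which is the inclusion on $H$ and sends a basis of $\F_k$ to $w_1,\dots,w_k$ is injective, so $\langle H,R\rangle\cong H\ast R$;
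\item $\langle H,R\rangle$ has quasi-convex orbits in $X$;
\item if $H$ is quasi-isometrically embedded in $X$, then so is $\langle H,R\rangle$.
\end{enumerate}
\end{thm}

\noindent{\bf Method.}
The proof in \cite{AH} controls overlaps between the geodesic traced by a random element and arbitrary translates of such geodesics or of an orbit of $H$. It draws on linear drift, on the matching, asymmetry and small cancellation theorems of Maher--Tiozzo \cite{MT2}, and on a quantitative Morse lemma, and it passes to $G/E(G)$. The related results of Bradford--Sisto \cite{BS} also rest on matching estimates.

We use none of these. The only theorem on random walks that we quote is that they converge to the boundary, with non-atomic hitting measure $\nu$ \cite{MT}; this involves neither $H$ nor the WPD condition. By L\'evy's zero--one law, a set of positive measure has translates of measure close to one. On the other hand, the transverse element provides two open sets of positive measure such that each conjugate of $H$ acts discontinuously on at least one of them. Comparing these facts shows that the domain of discontinuity of $H$ has full measure. The forward and backward limits of the $k$ walks are therefore $2k$ independent points of this domain, and small neighborhoods of them form a ping-pong table.

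The argument gives no rate of convergence, and we do not address the geometric separation theorem of \cite{AH}.\\

\noindent{\bf Related ideas.}
The last step is a version of Klein's combination theorem \cite[Chapter VII]{Maskit}; a recent relative ping-pong criterion of the same kind is \cite[Proposition 5.1]{GLY}. Combining ping-pong with the asymptotic independence of the two ends of a random walk is an idea of Guivarc'h \cite{Gui} and Aoun \cite{Aoun} for linear groups, and the device of cutting a walk in half is also used in \cite{MT,TT}. Using stationarity to show that boundary sets are null is a standard technique; see \cite[Section 5]{Maher} for limit sets of centralizers. Lemma \ref{lem:fix} is a measurable counterpart of the topological freeness proved in \cite{AD}.\\

\noindent{\bf Organization.}
Section \ref{sec:prelim} contains the background. In Section \ref{sec:domain} we show that the domain of discontinuity has full measure. Section \ref{sec:pingpong} contains the ping-pong argument and the proof of Theorem \ref{thm:main}.

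\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic metric spaces}

Let $X$ be a geodesic metric space, not necessarily proper, with a basepoint $o$. We write
\[
(x\mid y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big),\qquad (x\mid y)=(x\mid y)_o,\qquad |x|=d(o,x).
\]
We assume that $X$ is \emph{$\delta$--hyperbolic}: points of $[z,x]$ and $[z,y]$ at a common distance $t\le (x\mid y)_z$ from $z$ are within $\delta$ of each other. Then each side of a geodesic quadrilateral lies within $2\delta$ of the other three, and
\begin{equation}\label{eq:hyp}
(x\mid z)\ge\min\{(x\mid y),(y\mid z)\}-\delta,\qquad d(z,[x,y])\le (x\mid y)_z+\delta .
\end{equation}
For an isometry $g$ put $|g|=|go|$. The definition of the Gromov product gives
\begin{equation}\label{eq:isom}
(go\mid gx)+(g^{-1}o\mid x)=|g|,\qquad |gx|=|g|+|x|-2(g^{-1}o\mid x).
\end{equation}

Let $\Xb=X\cup\partial X$, where $\partial X$ is the Gromov boundary; see \cite[Chapter 3]{DSU}. The space $\Xb$ is metrizable, $X$ is dense in it, and isometries extend to homeomorphisms of it. All neighborhoods are taken in $\Xb$. For sequences in $X$,
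\begin{equation}\label{eq:conv}
\text{if }x_n\to\xi\in\partial X,\text{ then }\quad y_n\to\xi\iff (x_n\mid y_n)\to\infty .
\end{equation}

\begin{lem}\label{lem:nbhd}
Let $U$ be a neighborhood of $\xi\in\partial X$. There is $K\geq 0$ such that, for each $T$, all sufficiently small neighborhoods $V$ of $\xi$ satisfy
\[
(x\mid y)\le K\quad\text{and}\quad |x|\ge (x\mid x')\ge T\qquad\text{for all }x,x'\in V\cap X,\ y\in X\setminus U .
\]
\end{lem}

\begin{proof}
Otherwise there are $x_n\to\xi$ and $y_n\notin U$ with $(x_n\mid y_n)\to\infty$, or there are $x_n,x_n'\to\xi$ with $(x_n\mid x_n')$ bounded. Both contradict \eqref{eq:conv}.
\end{proof}

\subsection{Group actions}

Let $G$ act on $X$ by isometries. A subgroup $H$ has \emph{quasi-convex orbits} if, for some $\sigma$, all geodesics with endpoints in $Ho$ stay within $\sigma$ of $Ho$. It is \emph{quasi-isometrically embedded} if it is finitely generated and $h\mapsto ho$ is a quasi-isometric embedding for a word metric. Neither property depends on $o$.

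An element $f$ is \emph{loxodromic} if $n\mapsto f^no$ is a quasi-isometric embedding of $\Z$. It then fixes exactly two points $f^{\pm\infty}=\lim_{n\to\infty} f^{\pm n}o$ of $\partial X$, and $f^n\xi\to f^{+\infty}$ for all $\xi\ne f^{-\infty}$ \cite[Section 6.1]{DSU}. A subgroup is \emph{non-elementary} if it contains two loxodromic elements with no common fixed point.

A loxodromic element $f$ is \emph{WPD} if for each $K$ there is $N\ge1$ such that only finitely many elements of $G$ move both $o$ and $f^No$ by at most $K$. In this case $\langle f\rangle$ has finite index in the stabilizer $E(f)$ of $\{f^{+\infty},f^{-\infty}\}$ \cite[Lemma 6.5]{DGO}. An action with such an element is \emph{partially WPD}.

A loxodromic element $f$ is \emph{transverse} to $H$ if, for each $K$, a quasi-geodesic axis of $f$ meets the $K$--neighborhoods of the sets $gHo$, $g\in G$, in sets of uniformly bounded diameter. An axis is at finite Hausdorff distance from $\langle f\rangle o$. So for each $K$ there is $N\ge1$ such that no set $gHo$ comes within $K$ of both $o$ and $f^No$.

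In the WPD condition and in this last statement, the pair $o,f^No$ may be replaced by $f^mo,f^{m+N}o$ for any $m\in\Z$, by translating. We will apply both through the following lemma.

\begin{lem}\label{lem:neck}
For each loxodromic $f$ there is $\kappa$ with the following property. Given a neighborhood $D$ of $f^{+\infty}$ and $N\ge1$, there are an open neighborhood $U\subseteq D$ of $f^{+\infty}$ and an integer $m$ such that every geodesic from $X\setminus D$ to $U\cap X$ passes within $\kappa$ of both $f^mo$ and $f^{m+N}o$.
\end{lem}

\begin{proof}
By the Morse lemma \cite[III.H.1.7]{BH} there is $M$ with $d(f^jo,[o,f^no])\le M$ for $0\le j\le n$. Put $\kappa=M+2\delta$, and let $K$ be given by Lemma \ref{lem:nbhd} for $D$. Choose $m\ge0$ with $|f^j|\ge K+M$ for $j\in\{m,m+N\}$. Then choose $U$ so small that $(y\mid z)\le K$ and $(z\mid z')\ge |f^j|+M$ for both values of $j$, all $y\in X\setminus D$ and all $z,z'\in U\cap X$. Fix $n\ge m+N$ with $f^no\in U$.

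Let $j$, $y$, $z$ be as above, and take $p\in[o,f^no]$ within $M$ of $f^jo$. Then $(y\mid z)\le|p|\le(z\mid f^no)$. By the second inequality, $p$ is within $\delta$ of the point $q\in[o,z]$ with $|q|=|p|$. By the first, $d(z,q)\le(o\mid y)_z$, so $q$ is within $\delta$ of $[y,z]$.
\end{proof}

\subsection{Random walks}

The random walk driven by $\mu$ is the sequence $u_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. In \cite{AH}, $\mu$ is called \emph{permissible} if its support is countable and has bounded orbits, $\Gamma_\mu$ is a non-elementary group containing a loxodromic WPD element, and the largest finite subgroup of $G$ normalized by $\Gamma_\mu$ is $E(G)$. In this subsection we assume only that $\Gamma=\Gamma_\mu$ is a countable non-elementary group.

\begin{thm}[{\cite[Theorem 1.1]{MT}}]\label{thm:MT}
Almost surely $u_no$ converges to a point $\xi\in\partial X$. The law $\nu$ of $\xi$, called the hitting measure, has no atoms.
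\end{thm}

\begin{rem}
In \cite{MT} the space is separable. As noted in \cite{GST}, this is no restriction. Indeed, take the integer points on one geodesic $[o,\gamma o]$ for each $\gamma\in\Gamma$, together with all their $\Gamma$--translates. They form a countable $(2\delta+1)$--quasi-convex set. Joining points at distance at most $4\delta+3$ gives a countable graph which embeds quasi-isometrically and equivariantly in $X$. This graph is hyperbolic and its boundary embeds in $\partial X$, so it suffices to apply the theorem to the graph.
\end{rem}

\begin{lem}\label{lem:levy}
\begin{enumerate}[(a)]
\item $\Gamma$ preserves the $\nu$--null sets.
\item If $f\in\Gamma$ is loxodromic, every open neighborhood of $f^{+\infty}$ or of $f^{-\infty}$ has positive measure.
\item If $Z\subseteq\partial X$ is Borel and $\nu(Z)>0$, then $\sup_{\gamma\in\Gamma}\nu(\gamma Z)=1$.
\end{enumerate}
\end{lem}

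\begin{proof}
The point $u_n^{-1}\xi$ has law $\nu$ and is independent of $g_1,\dots,g_n$. Hence
\[
\Prob(\xi\in Z\mid g_1,\dots,g_n)=\nu(u_n^{-1}Z).
\]
If $Z$ is null, so is $\gamma^{-1}Z$ for every possible value $\gamma$ of any $u_n$, which gives (a). By L\'evy's zero--one law \cite[Section 14.2]{Wil}, the left side tends to $1$ almost surely on the event $\{\xi\in Z\}$, which gives (c). If $U$ is a neighborhood of $f^{+\infty}$, the sets $f^{-n}U$ cover $\partial X\setminus\{f^{-\infty}\}$, a set of measure one. So $U$ is not null, by (a). Applying this to $f^{-1}$ as well gives (b).
\end{proof}

Let $\check\mu(g)=\mu(g^{-1})$. Then $\Gamma_{\check\mu}=\Gamma$, and we write $\check\nu$ for the hitting measure of $\check\mu$.

\begin{lem}\label{lem:ends}
On a suitable probability space there are elements $w(n)$ with law $\mu^{\ast n}$, and independent points $\xi^+$ and $\xi^-$ with laws $\nu$ and $\check\nu$, such that $w(n)^{\pm1}o\to\xi^\pm$ in probability.
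\end{lem}

\begin{proof}
Take independent walks $(u_n)$ and $(v_n)$ driven by $\mu$ and $\check\mu$, with limits $\xi^+$ and $\xi^-$. Put $p=\lfloor n/2\rfloor$, $q=n-p$ and $w(n)=u_pv_q^{-1}$. The pair $(u_p,w(n))$ has the same law as $(u_p,u_n)$. If $\rho$ is a metric for the topology of $\Xb$, then $\rho(u_po,u_no)\to0$ almost surely, so $\rho(u_po,w(n)o)\to0$ in probability. Thus $w(n)o\to\xi^+$ in probability. The same reasoning applies to $w(n)^{-1}=v_qu_p^{-1}$.
\end{proof}

\section{The domain of discontinuity}\label{sec:domain}

From now on, $H\le G$ is a subgroup whose orbit $Ho$ is $\sigma$--quasi-convex.

\begin{defn}
An open set $W\subseteq\Xb$ is \emph{wandering} if it is disjoint from $Ho$ and from $hW$ for every $h\in H\setminus\{1\}$. The \emph{domain of discontinuity} $\Omega$ is the open subset of $\partial X$ consisting of the points that lie in a wandering set.
\end{defn}

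In this section we fix a distribution $\mu$ adapted to $H$, with group $\Gamma=\Gamma_\mu$ and hitting measure $\nu$, and a loxodromic WPD element $f\in\Gamma$ transverse to $H$. The point of the first lemma is that $U^\pm$ and $F$ do not depend on $g$.

\begin{lem}\label{lem:twosets}
There are open neighborhoods $U^\pm$ of $f^{\pm\infty}$ and a finite set $F\subseteq G$ such that, for every $g\in G$, at least one $U\in\{U^+,U^-\}$ satisfies
\[
U\cap gHo=\emptyset\qquad\text{and}\qquad\{h\in gHg^{-1} : hU\cap U\ne\emptyset\}\subseteq F .
\]
\end{lem}

\begin{proof}
Let $\kappa$ be as in Lemma \ref{lem:neck} for both $f$ and $f^{-1}$. Choose a neighborhood $D^-$ of $f^{-\infty}$ whose complement is a neighborhood of $f^{+\infty}$. Apply Lemma \ref{lem:neck} to this complement, with the $N$ that transversality provides for $\kappa+\sigma$, and call the resulting neighborhood $D^+$. If $gHo$ met both $D^-$ and $D^+$, then by quasi-convexity it would come within $\kappa+\sigma$ of both $f^mo$ and $f^{m+N}o$. Hence each $gHo$ misses $D^+$ or $D^-$.

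Now apply Lemma \ref{lem:neck} to $D^+$, with the $N$ that the WPD condition provides for $6\kappa$. We obtain $U^+\subseteq D^+$ and two points $p_1,p_2$ such that every geodesic from $X\setminus D^+$ to $U^+\cap X$ passes within $\kappa$ of each of them, and such that
\[
F^+=\{h\in G : d(p_1,hp_1)\le6\kappa,\ d(p_2,hp_2)\le 6\kappa\}
\]
is finite. Define $U^-$ and $F^-$ in the same way from $f^{-1}$ and $D^-$, and put $F=F^+\cup F^-$.

By symmetry we may assume that $Y=gHo$ misses $D^+$. Let $h\in gHg^{-1}$ satisfy $hU^+\cap U^+\ne\emptyset$. Then $hY=Y$, and by density there is $z\in X$ with $z,hz\in U^+$. Let $p\in\{p_1,p_2\}$. For $y\in Y$ and $x\in U^+\cap X$ we have $d(y,x)\le d(y,p)+d(p,x)\le d(y,x)+2\kappa$. Taking the infimum over $y$ gives
\[
d(Y,x)\le d(Y,p)+d(p,x)\le d(Y,x)+2\kappa .
\]
Use this for $x=z$ and $x=hz$. Since $d(Y,hz)=d(Y,z)$, the numbers $d(p,hz)$ and $d(p,z)=d(hp,hz)$ differ by at most $2\kappa$.

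Fix $y\in Y$. The geodesic $h[y,z]$ passes within $\kappa$ of $hp$. It runs from $Y$ to $U^+$, so it also passes within $\kappa$ of $p$. The distances from $hz$ to these two points of the geodesic differ by at most $4\kappa$, so the points are at most $4\kappa$ apart. Therefore $d(p,hp)\le6\kappa$, and $h\in F^+$.
\end{proof}

Fix $U^\pm$ and $F$, and put $\e=\min\{\nu(U^+),\nu(U^-)\}$. By Lemma \ref{lem:levy}(b), $\e>0$. For $g\in G$ let $\Fix(g)$ be the closed set of fixed points of $g$ in $\partial X$.

\begin{lem}\label{lem:fix}
If $h\in H\setminus\{1\}$, then $\nu(\Fix(h))=0$.
\end{lem}

\begin{proof}
The set $E=\{g\in G:\nu(\Fix(g))=1\}$ is a subgroup, and $\Gamma$ normalizes it by Lemma \ref{lem:levy}(a). Its elements fix $f^{\pm\infty}$ by Lemma \ref{lem:levy}(b), so $E\le E(f)$. A non-trivial power of $f$ fixes only two points and $\nu$ has no atoms, so $E\cap\langle f\rangle=\{1\}$. Thus $E$ is finite, and $H\cap E=\{1\}$ because $\mu$ is adapted to $H$.

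Suppose that $h\in H$ and $\nu(\Fix(h))>0$. By Lemma \ref{lem:levy}(c) there are conjugates $h_j=\gamma_jh\gamma_j^{-1}$, with $\gamma_j\in\Gamma$, such that $\nu(\Fix(h_j))\to1$. Once this measure exceeds $1-\e$, the element $h_j$ has fixed points in both $U^+$ and $U^-$, so $h_j\in F$ by Lemma \ref{lem:twosets}. As $F$ is finite, $\nu(\Fix(h_j))=1$ for some $j$. Then $h_j\in E$, so $h\in H\cap E=\{1\}$.
\end{proof}

\begin{thm}\label{thm:full}
If $\mu$ is adapted to $H$, then $\nu(\Omega)=1$.
\end{thm}

\begin{proof}
Let $\gamma\in\Gamma$, let $U$ be given by Lemma \ref{lem:twosets} for $g=\gamma$, and let $F'$ be the set of non-trivial elements of $F\cap\gamma H\gamma^{-1}$. By Lemmas \ref{lem:fix} and \ref{lem:levy}(a), almost every $\xi\in U\cap\partial X$ is moved by every element of $F'$. Since $F'$ is finite, such a point has an open neighborhood $W\subseteq U$ with $hW\cap W=\emptyset$ for all $h\in F'$. By the choice of $U$, the same holds for all non-trivial $h\in\gamma H\gamma^{-1}$, and $W$ misses $\gamma Ho$. So $\gamma^{-1}W$ is wandering, and $\xi\in\gamma\Omega$.

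Hence $\nu(\gamma\Omega)\ge\nu(U)\ge\e$ for every $\gamma\in\Gamma$. All $\Gamma$--translates of $\partial X\setminus\Omega$ thus have measure at most $1-\e$, and Lemma \ref{lem:levy}(c) shows that $\partial X\setminus\Omega$ is null.
\end{proof}

\section{Ping-pong}\label{sec:pingpong}

The next two statements are deterministic.

\begin{lem}\label{lem:sep}
If $\xi,\eta\in\Omega$ and $\eta\notin H\xi$, then there are neighborhoods $U$ of $\xi$ and $V$ of $\eta$ such that $hU\cap V=\emptyset$ for all $h\in H$.
\end{lem}

\begin{proof}
If not, there are $z_j\in X$ and $h_j\in H$ with $z_j\to\xi$ and $h_jz_j\to\eta$. The orbit $Ho$ misses a neighborhood of $\xi$ and one of $\eta$, so by \eqref{eq:isom} and Lemma \ref{lem:nbhd},
\[
|h_j|=(h_jo\mid h_jz_j)+(h_j^{-1}o\mid z_j)
\]
is bounded. Hence $(h_jz_j\mid h_jz_{j+1})\ge(z_j\mid z_{j+1})-|h_j|\to\infty$, and $h_jz_{j+1}\to\eta$. For large $j$, a fixed wandering neighborhood of $\eta$ contains both $h_jz_{j+1}$ and $h_{j+1}z_{j+1}$, which forces $h_j=h_{j+1}$. So $h_j$ is eventually equal to some $h$, and $\eta=h\xi$, a contradiction.
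\end{proof}

Let $t_1,\dots,t_k$ be a basis of $\F_k$ and put $A=\{t_1^{\pm1},\dots,t_k^{\pm1}\}$. Given $w_1,\dots,w_k\in G$, we let $H\ast\F_k$ act on $X$ with $t_i$ acting as $w_i$.

\begin{prop}\label{prop:pp}
Let $(\xi_a)_{a\in A}$ be points of $\Omega$ in pairwise distinct $H$--orbits. They have open neighborhoods $V_a$ such that conclusions (1)--(3) of Theorem \ref{thm:main} hold for any $w_1,\dots,w_k\in G$ for which $ao\in V_a$ for all $a\in A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sep}, the points $\xi_a$ have wandering neighborhoods $U_a$ such that the sets $hU_a$, for $(h,a)\in H\times A$, are pairwise disjoint. These sets miss $Ho$. By Lemma \ref{lem:nbhd}, we can choose $K$ and then the $V_a$ so that, with $C=K+\delta$, the conditions $ao\in V_a$ imply
\[
|a|\ge4C+1\qquad\text{and}\qquad (ao\mid y')\le K\ \text{ for all }y'\in X\setminus U_a .
\]
If $y\in X\setminus U_{a^{-1}}$, then $(ao\mid ay)=|a|-(a^{-1}o\mid y)\geq |a|-K>C$ by \eqref{eq:isom}. Together with \eqref{eq:hyp}, this gives
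\begin{equation}\label{eq:pp}
ay\in U_a\quad\text{and}\quad(ay\mid y')\le C\qquad\text{for all }y\in X\setminus U_{a^{-1}},\ y'\in X\setminus U_a .
\end{equation}

Every element of $H\ast\F_k$ is represented by a \emph{reduced word}
\[
g=h_0a_1h_1\cdots a_mh_m,\qquad m\ge0,\ h_j\in H,\ a_j\in A,
\]
in which $h_j\ne1$ whenever $a_{j+1}=a_j^{-1}$. Write such a word as $g=PaQ$, where $a$ is one of the letters $a_j$. We claim that
\[
Qo\notin U_{a^{-1}}\qquad\text{and}\qquad P^{-1}o\notin U_a .
\]
The second assertion is the first one for $g^{-1}$, and we prove the first by induction on the length of $Q$. It is clear if $Q\in H$. Otherwise $Q=hbQ'$ with $h\in H$, $b\in A$ and $(h,b)\ne(1,a^{-1})$. By induction $Q'o\notin U_{b^{-1}}$, so \eqref{eq:pp} gives $Qo\in hU_b$, and this set is disjoint from $U_{a^{-1}}$.

By the claim, we may apply \eqref{eq:pp} to $a$ and to $a^{-1}$, obtaining
\begin{equation}\label{eq:vertices}
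(o\mid go)_{Po}=(aQo\mid P^{-1}o)\le C,\qquad (o\mid go)_{Pao}=(a^{-1}P^{-1}o\mid Qo)\le C .
\end{equation}
The claim also gives $(a^{-1}o\mid Qo)\le K$. So by \eqref{eq:isom},
\[
|g|\ge|P|+|aQ|-2C\ge|P|+|a|+|Q|-4C\ge|P|+|Q|+1 .
\]
Since $P$ and $Q$ are reduced, induction on $m$ yields
\begin{equation}\label{eq:length}
|g|\ge m+\sum_{j=0}^m|h_j| .
\end{equation}

If $g$ maps to $1\in G$, then \eqref{eq:length} forces $m=0$, and then $g=h_0=1$. This proves (1).

For (3), let $S$ be a finite generating set of $H$, and choose $\lambda,c\geq0$ with $|h|_S\le\lambda|h|+c$ for all $h\in H$. By \eqref{eq:length}, the word length of $g$ with respect to $S\cup A$ is at most
\[
m+\sum_{j=0}^m(\lambda|h_j|+c)\le(1+\lambda+c)|g|+c .
\]
The orbit map of a finitely generated group is Lipschitz, so (3) follows.

For (2), it suffices to show that any geodesic $[o,go]$ stays within a distance independent of $g$ from $\langle H,R\rangle o$. Let $x_0=o$, $x_1=h_0o$, $x_2=h_0a_1o,\dots,x_{2m+1}=go$ be the orbit points given by the prefixes of $g$. By \eqref{eq:vertices} and \eqref{eq:hyp}, each $x_j$ is within $C+\delta$ of a point $q_j\in[o,go]$, and we take $q_0=o$ and $q_{2m+1}=go$. The subsegments $[q_j,q_{j+1}]$ cover $[o,go]$, since their union is connected and contains both endpoints. Each $[q_j,q_{j+1}]$ lies within $C+3\delta$ of $[x_j,x_{j+1}]$, by slimness of quadrilaterals. Finally, $[x_j,x_{j+1}]$ is an $\langle H,R\rangle$--translate of a geodesic $[o,ho]$ or $[o,ao]$, so it lies within $\max\{\sigma,|w_1|,\dots,|w_k|\}$ of $\langle H,R\rangle o$.
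\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:ends} independently to $\mu_1,\dots,\mu_k$. This realizes $w_1,\dots,w_k$ together with $2k$ independent boundary points $(\xi_a)_{a\in A}$ such that $ao\to\xi_a$ in probability as $\min_in_i\to\infty$. The law of each $\xi_a$ is the hitting measure of some $\mu_i$ or $\check\mu_i$, and all of these distributions are adapted to $H$. By Theorem \ref{thm:full}, almost surely every $\xi_a$ lies in $\Omega$.

The points $\xi_a$ also lie in the closure $\Lambda$ of $\bigcup_i\Gamma_{\mu_i}o$, which is separable. A wandering set contains at most one point of any $H$--orbit. So an $H$--orbit meets $\Omega\cap\Lambda$ in a discrete, hence countable, set, and this set is null for every hitting measure. The relation of lying in the same $H$--orbit is closed in $\Omega\times\Omega$ by Lemma \ref{lem:sep}, so it is measurable. By Fubini's theorem, the $\xi_a$ almost surely lie in pairwise distinct $H$--orbits.

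Let $\mathcal V\subseteq\Xb^A$ be the union of the sets $\prod_aV_a$ provided by Proposition \ref{prop:pp}, over all tuples satisfying its hypothesis. We have shown that $(\xi_a)_{a\in A}$ lies in the open set $\mathcal V$ almost surely. Since $(ao)_{a\in A}$ converges to this tuple in probability, it lies in $\mathcal V$ with probability tending to one. Whenever it does, conclusions (1)--(3) hold.
\end{proof}

\end{document}
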